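\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tran}{^{\mathsf{T}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\htau}{\hat{\tau}_{\mathrm{adj}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]

\title{When least squares adjustment works in completely randomized experiments with many covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Least squares with treatment--covariate interactions is the standard way to adjust a randomized experiment. Its randomization-based justification requires the number of covariates $p$ to be polynomially smaller than the sample size $n$, and work on larger $p$ has turned to other estimators. We study least squares itself, without any outcome model. When the largest leverage score is $o(1/\log n)$, we determine its worst-case distance from the oracle adjustment up to constants, and obtain a necessary and sufficient condition on the covariates for the two to be equivalent. For covariates that are linear transforms of independent variables, we prove that the uncorrected estimator matches the oracle throughout the maximal range $p=o(n)$, simultaneously for all potential outcomes. For other covariates it can converge to any distribution whatsoever. We then show that every covariate matrix satisfying the leverage condition has fixed weights that make the same regression asymptotically normal with the oracle variance, and exactly unbiased once a negligible set of ill-conditioned assignments is excluded.
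\end{abstract}

\section{Introduction}

\subsection{The randomization model}

Following \citet{neyman}, each unit $i\in\{1,\ldots,n\}$ has fixed potential outcomes $Y_i(1)$ and $Y_i(0)$. The target is the average treatment effect $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. A uniformly random set $\T_1$ of $n_1$ units is treated, and the remaining $n_0$ units form $\T_0$. We observe $Y_i^{\rm obs}=Y_i(t)$ for $i\in\T_t$, and write $\pi_t=n_t/n$. Unless stated otherwise, probabilities refer to the assignment alone.

The covariates form a fixed matrix $X\in\R^{n\times p}$ with rows $x_i\tran$ and rank $p\ge2$. Its column space contains the vector of ones $\one$, so $p$ counts the intercept. Put
\[
H=X(X\tran X)^{-1}X\tran,\qquad h=(H_{11},\ldots,H_{nn})\tran,\qquad \kappa=\max_iH_{ii}\ge p/n .
\]
We use $\|\cdot\|$ for the Euclidean and operator norms and $\circ$ for the entrywise product.

\subsection{Least squares adjustment and its oracle}

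In response to \citet{freedman}, \citet{lin} proposed fitting least squares within each arm and averaging the difference of the fitted values over all units. Call this estimator $\htau$. If the population regression coefficients were known, its error would be
\[
\hat\tau_e=n_1^{-1}\sum_{i\in\T_1}e_i(1)-n_0^{-1}\sum_{i\in\T_0}e_i(0),\qquad e(t)=(I-H)Y(t).
\]
The asymptotic variance of $n^{1/2}\hat\tau_e$ is
\[
\sigma_n^2=\|e(1)\|^2/n_1+\|e(0)\|^2/n_0-\|e(1)-e(0)\|^2/n .
\]
Let $\cE_2=\max_t\|e(t)\|^2/n$. Given a sequence of covariate matrices, we call an estimator $\hat\tau$ \emph{oracle equivalent} if
\[
\hat\tau-\tau=\hat\tau_e+o_\P\{(\cE_2/n)^{1/2}\}
\]
for every sequence of potential outcomes with $\cE_2>0$. The outcomes may depend on the covariates in any way.

\citet{leiding} began the study of $\htau$ with diverging $p$. When $\kappa\asymp p/n$, they proved consistency for $p=o(n/\log n)$ and asymptotic normality for $p=o(n^{1/2})$. Normality extends to about $n^{2/3}$ if the leverage scores are almost equal, or if a bias estimate is subtracted. Later papers reached larger $p$ by changing the estimator (Section~\ref{sec:compare}). They leave open when the regression that practitioners actually run is valid.

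\subsection{Contributions}

We give four results. All but the second assume $\kappa\log n\to0$, which allows $p=o(n/\log n)$.

First, we characterize oracle equivalence. The estimator $\htau$ is linear in the outcomes, so its bias is described by one vector $b_t\in\R^n$ for each arm. These vectors also control all of its fluctuations around the oracle: the worst-case relative mean square of $\htau-\tau-\hat\tau_e$ has exact order $\kappa+\|b_1\|^2+\|b_0\|^2$. The resulting condition can be checked before any outcome is seen, and we relate it to leverage scores.

Second, typical covariates need no correction. If the covariates are affine transforms of independent variables with $8+\epsilon$ moments, then $\htau$ is oracle equivalent for all $p=o(n)$. No larger range is possible. The corresponding result of \citet{leiding} requires $p=o\{n^{2/3}/(\log n)^{1/3}\}$ and twelve moments.

Third, when the condition fails, the damage can go well beyond bias. Every probability distribution is the limit of $n^{1/2}(\htau-\tau)$ along some sequence of populations that satisfies the usual regularity conditions.

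Fourth, the failure can always be repaired within least squares. There are weights $1+O(\kappa)$, fixed before randomization, for which $b_1=b_0=0$. One weighted regression is then oracle equivalent, with the smallest possible order of remainder.

\section{Regression Adjustment}

\subsection{Point estimators}

For fixed positive weights $\omega=(\omega_{ti})$, let $\hat\beta_t$ minimize $\sum_{i\in\T_t}\omega_{ti}(Y_i^{\rm obs}-x_i\tran\beta)^2$, and define
\[
\hat\tau_\omega=n^{-1}\one\tran X(\hat\beta_1-\hat\beta_0).
\]
This is the treatment coefficient in a weighted regression on the treatment, the centered covariates and their interactions. Unit weights give $\htau$. Both fits are unique on the event
\[
\G=\Big\{\sum_{i\in\T_t}x_ix_i\tran\succeq\tfrac12\pi_tX\tran X\ \text{ for }t=0,1\Big\}.
\]
We write $\E_\G$ for expectation given $\G$. In our results $\P(\G)\ge1-n^{-30}$ for large $n$, so the definition of the estimator off $\G$ is immaterial.

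On $\G$ we have $\hat\tau_\omega=n^{-1}\{w_1\tran Y(1)-w_0\tran Y(0)\}$, where
\[
w_{ti}=1(i\in\T_t)\,\omega_{ti}\,x_i\tran\Big(\sum_{j\in\T_t}\omega_{tj}x_jx_j\tran\Big)^{-1}X\tran\one
\]
are the implied weights of the regression \citep{cz}. Since $X\tran w_t=X\tran\one$,
\begin{equation}\label{eq:error}
\hat\tau_\omega-\tau=n^{-1}\{w_1\tran e(1)-w_0\tran e(0)\}.
\end{equation}
Define the bias vectors, their total size and the worst-case remainder by
\[
b_t=\E_\G w_t-\one,\qquad B_\omega=\|b_1\|^2+\|b_0\|^2,\qquad
\mathcal R_\omega=\sup_{Y(1),Y(0):\,\cE_2>0}\frac{\E_\G(\hat\tau_\omega-\tau-\hat\tau_e)^2}{\cE_2/n}.
\]
The $b_t$'s are orthogonal to the columns of $X$. They involve no outcomes and can be evaluated by simulating assignments. For unit weights we write $\mathcal R_{\rm adj}$.

\subsection{Variance estimator}

With residuals $\hat e_i=Y_i^{\rm obs}-x_i\tran\hat\beta_t$ for $i\in\T_t$, we use the Neyman-type estimator
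\[
\hat\sigma^2=\sum_{t=0,1}\frac{n}{n_t(n_t-1)}\sum_{i\in\T_t}\hat e_i^2 .
\]

\section{Main Results}

\subsection{Regularity conditions}

\begin{assumption}\label{A1}
$\min(\pi_1,\pi_0)\ge\pi_*$ for a constant $\pi_*>0$.
\end{assumption}
\begin{assumption}\label{A2}
$\kappa\log n\to0$.
\end{assumption}
\begin{assumption}\label{A3}
$e(1)\tran e(0)\ge-(1-\eta)\|e(1)\|\,\|e(0)\|$ for a constant $\eta>0$.
\end{assumption}
\begin{assumption}\label{A4}
$\max_t\|e(t)\|_\infty^2/(n\cE_2)\to0$.
\end{assumption}

These are the conditions of \citet{leiding}, with $\log n$ in place of their $\log p$. The two versions agree when $p$ grows at least polynomially. For arbitrary covariates the logarithm is needed for the fit to exist: with indicators of strata of size $o(\log n)$, some stratum has no treated unit with high probability. Assumptions~\ref{A3} and~\ref{A4} serve only to pass from oracle equivalence to confidence intervals. The constants $c,C>0$ depend only on $\pi_*$ unless we say otherwise.

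\subsection{A necessary and sufficient condition}

\begin{theorem}\label{thm:iff}
Under Assumptions~\ref{A1} and~\ref{A2}, let $\max_{t,i}|\omega_{ti}-1|\le\kappa^{1/2}$. For all large $n$,
\[
c(\kappa+B_\omega)\le\mathcal R_\omega\le C(\kappa+B_\omega).
\]
Moreover, $\hat\tau_\omega$ is oracle equivalent if and only if $B_\omega\to0$. In particular, these statements hold for $\htau$.
\end{theorem}

Oracle equivalence justifies the usual Wald interval.

\begin{proposition}\label{prop:wald}
Under Assumptions~\ref{A1}, \ref{A3} and~\ref{A4}, suppose that $\kappa\to0$, $\P(\G)\to1$ and $\max_{t,i}|\omega_{ti}-1|\le\kappa^{1/2}$. If $\hat\tau_\omega$ is oracle equivalent, then
\[
n^{1/2}(\hat\tau_\omega-\tau)/\sigma_n\rightsquigarrow N(0,1),\qquad \hat\sigma^2/\sigma_n^2\ge1-o_\P(1).
\]
\end{proposition}

The next result expresses the condition through leverage scores. Let $H_{t,ii}$ be the leverage of unit $i$ in the unweighted regression within arm $t$, and put
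\[
\mathcal D_t=\E_\G\sum_{i\in\T_t}(H_{t,ii}-p/n_t)^2 .
\]

\begin{theorem}\label{thm:lev}
Under Assumptions~\ref{A1} and~\ref{A2}:
\begin{enumerate}
\item[(i)] if $\mathcal D_1+\mathcal D_0\to0$, then $\htau$ is oracle equivalent;
\item[(ii)] if $\kappa^3p\to0$, then $\htau$ is oracle equivalent if and only if $\|(I-H)h\|\to0$.
\end{enumerate}
\end{theorem}

Part (i) places no further restriction on $p$. When $\kappa\asymp p/n$, part (ii) covers $p=o(n^{3/4})$. There the criterion is the residual sum of squares from regressing the leverage scores on the covariates.

\subsection{Typical covariates need no correction}

In the next result $X$ is drawn once and then held fixed. Assumption~\ref{A2} is not required.

\begin{theorem}\label{thm:random}
Under Assumption~\ref{A1}, let $x_i=\Theta(1,z_i\tran)\tran$, where $\Theta$ is any invertible matrix and the $z_i$'s are independent and identically distributed. Suppose that $z_i$ has independent entries with mean $0$, variance $1$ and $\E|z_{ij}|^q\le K$, for constants $q>8$ and $K$. If $p=o(n)$, there is a sequence $\delta_n\to0$ such that, with probability tending to one over $X$,
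\[
\kappa\le\delta_n,\qquad\P(\G)\ge1-n^{-30},\qquad\mathcal R_{\rm adj}\le\delta_n .
\]
\end{theorem}

The supremum in $\mathcal R_{\rm adj}$ is taken after $X$ is drawn. Thus Proposition~\ref{prop:wald} applies to the uncorrected estimator even if the outcomes are chosen with full knowledge of $X$. The range is maximal. The proof of Theorem~\ref{thm:iff} shows, for any covariates, that if the fits are unique with probability tending to one, then oracle equivalence forces $\kappa\to0$ and hence $p=o(n)$.

\subsection{Every distribution is a possible limit}

\begin{theorem}\label{thm:any}
Let $\pi\in(0,1)$, and let $\mu$ be any probability distribution on $\R$. There is a sequence of populations with $n\to\infty$, $\pi_1\to\pi$ and $\kappa\le4p/n$ that satisfies Assumptions~\ref{A1}--\ref{A4}, along which
\[
n^{1/2}(\htau-\tau)\rightsquigarrow\mu .
\]
\end{theorem}

Hence no deterministic centering and scaling makes $\htau$ asymptotically normal under these assumptions alone. In the construction, the small biases of many coefficients add up along the covariate vectors of a few units. These units have small leverage but very large implied weights. Their treatment indicators then act as switches in an arbitrary linear circuit, in the spirit of the universality of the determinant \citep{valiant}.

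\subsection{Fixed weights always restore normality}

\begin{theorem}\label{thm:weights}
Under Assumptions~\ref{A1} and~\ref{A2}, for all large $n$ there are weights $\omega^*$, depending only on $X$ and $n_1$, such that $\max_{t,i}|\omega^*_{ti}-1|\le C\kappa$ and
\[
\E_\G\hat\tau_{\omega^*}=\tau\ \text{ for all potential outcomes},\qquad\mathcal R_{\omega^*}\le C\kappa .
\]
Under Assumptions~\ref{A1}--\ref{A4}, the conclusions of Proposition~\ref{prop:wald} hold for $\hat\tau_{\omega^*}$.

A randomized algorithm with polynomially many arithmetic operations returns, with probability tending to one, weights within Euclidean distance $1/n$ of $\omega^*$ in each arm. These share all the properties above except exact unbiasedness.
\end{theorem}

An experimenter who redraws the assignment whenever $\G$ fails therefore has an exactly unbiased regression estimator. By \eqref{eq:error}, its error does not involve the population regression coefficients, and vanishes when the outcomes are linear in the covariates. By Theorem~\ref{thm:iff}, the order $\kappa$ cannot be improved.

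\subsection{Comparison with existing results}\label{sec:compare}

\citet{wager} analyze adjustment in high dimensions under a Gaussian linear model, and \citet{kelley} develop higher-order asymptotics for adjusted estimators. In the randomization model, most work since \citet{leiding} modifies the estimator. \citet{chang} give exact additive bias corrections. The cross-fitted estimator of \citet{chiang} reaches about $n^{3/4}$ covariates, and the Neumann corrections of \citet{song} raise the exponent toward one as their degree grows. \citet{su} separate the fit from its evaluation by auxiliary randomization. \citet{lu} and \citet{zhao} use the full-sample Gram matrix and cover $p=o(n)$, as well as $p\asymp n$ with a different variance.

It was therefore known that \emph{some} estimator attains the oracle variance in the range studied here. To our knowledge, the characterization for least squares, its validity without correction up to $p=o(n)$, its arbitrary limits and the exact weights are new. Related ideas appear in randomized linear algebra. \citet{dw} make least squares unbiased by changing the sampling distribution, and \citet{niu} use leverage-based weights to reduce the bias of an inverse Gram matrix. Our weights keep the design, apart from the event $\G$, and remove the bias at all orders.

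We do not treat $p\asymp n$, where oracle equivalence fails for least squares. We have not optimized the constants or the running time, and we report no numerical experiments.

\clearpage
\appendix
\numberwithin{equation}{section}
\begin{center}\Large\textbf{Supplementary Material: Proofs}\end{center}

Section~\ref{app:lemmas} states the lemmas, Section~\ref{app:main} derives the main results from them, and Section~\ref{app:proofs} proves the lemmas.

\section{Technical Lemmas}\label{app:lemmas}

\subsection{General results for sampling without replacement}

Let $S$ be a uniformly random subset of $\{1,\ldots,n\}$ of size $m$, with $\pi=m/n\in[\pi_*,1-\pi_*]$. Put $\xi_i=1(i\in S)/\pi-1$. For $i\in S$ and $j\notin S$, let $S^{ij}$ be $S$ with $i$ replaced by $j$. Define
\[
\Gamma(f)=n^{-1}\sum_{i\in S,\,j\notin S}\{f(S)-f(S^{ij})\}^2,
\]
and let $\Gamma_+(f)$ be the same sum over the positive differences only. By symmetry, $\E\Gamma(f)=2\E\Gamma_+(f)$. The logarithmic Sobolev inequality of \citet{leeyau}, and the Poincar\'e inequality that it implies, state that
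\begin{equation}\label{eq:lsi}
\E\{f^2\log(f^2/\E f^2)\}\le C\,\E\Gamma_+(f),\qquad\Var(f)\le C\,\E\Gamma_+(f).
\end{equation}

\begin{lemma}\label{lem:basic}
For any $f$, and any function $g$ on sets of size $m-1$:
\begin{enumerate}
\item[(a)] $\Var(f)\le C\,\E\sum_{i\in S}\{f(S)-g(S\setminus i)\}^2$;
\item[(b)] $\E(f-\E f)^4\le C\,\E\{\Gamma(f)^2\}$;
\item[(c)] $\E(\xi_kf)=m^{-1}\E\big[1(k\in S)\sum_{j\notin S}\{f(S)-f(S^{kj})\}\big]$.
\end{enumerate}
\end{lemma}

The next lemma comes from a standard level-set use of \eqref{eq:lsi}. It allows $f$ to be arbitrary on an exceptional event.

\begin{lemma}\label{lem:conc}
If $\Gamma_+(f)\le L^2$ outside an event of probability $\epsilon$, then for each integer $k\ge1$,
\[
\P\{f>\mathrm{median}(f)+CLk^{1/2}\}\le2^{-k}+Cn\epsilon .
\]
\end{lemma}

\subsection{Results for the least squares weights}\label{app:setup}

Fix an arm $t$, put $S=\T_t$ and drop the subscript $t$. By invariance we may take $X\tran X=I$. Define $\G^+$ like $\G$, with $3/4$ in place of $1/2$. Throughout this subsection we assume that
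\begin{equation}\label{eq:stable}
\kappa\text{ is below a small constant},\qquad\P(\G^+)\ge1-n^{-30}.
\end{equation}
The matrix Chernoff bound for sampling without replacement \citep[Theorem 2.2]{tropp} gives $1-\P(\G^+)\le2p\exp\{-\pi_*/(32\kappa)\}$. So Assumption~\ref{A2} implies \eqref{eq:stable} for large $n$. On $\G^+$, every $S^{ij}$ lies in $\G$.

To construct the weights we interpolate between the full population and the sample. For $s\in[0,1]$, $\omega\in[1/2,2]^n$ and a unit vector $e$ with $X\tran e=0$, define on $\G$
\[
d=\omega\circ(\one+s\xi),\quad A=X\tran\diag(d)X,\quad G=XA^{-1}X\tran,\quad\phi=G\one,\quad r=e-G(d\circ e).
\]
Off $\G$ put $G=0$. At $s=1$, the vector $w=d\circ\phi$ holds the implied weights, and $r$ holds the residuals from the weighted fit of $e$. Let
\[
\bar\phi=\E_\G\phi,\qquad\gamma=s\,\E_\G(\xi\circ\phi),\qquad M=1+\|\phi\|_\infty,\qquad\bar M=1+\|\bar\phi\|_\infty .
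\]
Then $X\tran w=X\tran\one$ on $\G$, and $b=\E_\G w-\one$ satisfies
\begin{equation}\label{eq:b}
\one+b=\omega\circ(\bar\phi+\gamma).
\end{equation}
On $\G$ we have $A\succeq I/4$, so
\begin{equation}\label{eq:G}
\|G\|\le4,\quad\sum_jG_{kj}^2\le16H_{kk},\quad|G_{kj}|\le4\kappa,\quad\|\phi\|\le4n^{1/2},\quad\|r\|\le C .
\end{equation}
All variables that we integrate in this setting are $O(n^4)$. Discarding an event of probability $O(n^{-20})$, or exchanging $\E$ and $\E_\G$, therefore changes their means by $O(n^{-16})$. Since $H_{kk}\ge1/n$, our bounds absorb such errors, and we omit them.

The covariance matrix of $\xi$ has norm at most $C$. Hence for any fixed vector $a$,
\begin{equation}\label{eq:vec}
\E\|X\tran(a\circ\xi)\|^2\le C\sum_iH_{ii}a_i^2\le C\kappa\|a\|^2 .
\end{equation}
Because $X\tran(d\circ e)=X\tran\{(\omega-\one)\circ e\}+sX\tran(\omega\circ e\circ\xi)$, it follows that
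\begin{equation}\label{eq:res}
\E\|r-e\|^2\le C\kappa\qquad\text{if }\|\omega-\one\|_\infty\le\kappa^{1/2}.
\end{equation}

Let $v$ stand for $\phi$ or $r$, and let a prime mark a second choice of $d$ with $A'$ invertible. The vector $X\tran(d\circ v)$ does not depend on $d$, and $v'-v$ lies in the column space of $X$. Therefore
\begin{equation}\label{eq:resolvent}
v'-v=-G\,\diag(d'-d)\,v'=-G'\,\diag(d'-d)\,v .
\end{equation}
For a swap on $\G^+$, the vector $d'-d$ is bounded and supported on $\{i,j\}$. Rows $i$ and $j$ of \eqref{eq:resolvent} give $|v_i'|+|v_j'|\le2(|v_i|+|v_j|)$. Thus on $\G^+$,
\begin{equation}\label{eq:swap}
\begin{aligned}
|v_k(S^{ij})-v_k(S)|&\le C(|G_{ki}|+|G_{kj}|)(|v_i|+|v_j|),\\
\Gamma(v_k)&\le C\sum_iG_{ki}^2v_i^2+C\kappa\|v\|^2/n .
\end{aligned}
\end{equation}

By \eqref{eq:swap}, the fluctuations of $\phi$ are controlled by $\phi$ itself. The next two lemmas close this loop, and so avoid any series expansion of $A^{-1}$. Their goal is the following pair of bounds, for all $k$ and $e$:
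\begin{equation}\label{eq:key}
\E(\phi_k-\bar\phi_k)^2\le C\delta\bar M^2,\qquad\E\sum_i\phi_i^2(r_i-e_i)^2\le C\delta\bar M^2 .
\end{equation}

\begin{lemma}\label{lem:rigid}
Under Assumption~\ref{A2}, for large $n$ and all $s$ and $\omega$,
\[
\P(M>3\bar M)\le n^{-20},\qquad\|\gamma\|_\infty\le C\kappa\bar M .
\]
If also $\|\omega-\one\|_\infty\le\kappa^{1/2}$, then \eqref{eq:key} holds with $\delta=\kappa$.
\end{lemma}

In the remaining lemmas $s=1$, and $\kappa\le\delta\le c$ for a small constant $c$.

\begin{lemma}\label{lem:four}
Let $\omega=\one$. If $\max_k\sum_{j\ne k}G_{kj}^4\le\delta^2/n$ with probability at least $1-n^{-30}$, then \eqref{eq:key} holds.
\end{lemma}

\begin{lemma}\label{lem:rem}
Let $F=e\tran(w-\one-\xi)$ on $\G$. If \eqref{eq:key} holds, then
\[
\bar M\le C(1+\|b\|_\infty),\qquad\E_\G(F-b\tran e)^2\le C(\delta+\|b\|_\infty^2).
\]
\end{lemma}

\begin{lemma}\label{lem:bias}
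Let $\omega=\one$. If \eqref{eq:key} holds, then
\begin{equation}\label{eq:D}
\|b\|\le C\mathcal D^{1/2}(1+\|b\|)+C(p/n)^{1/2}.
\end{equation}
If it holds with $\delta=\kappa$, then also
\begin{equation}\label{eq:first}
\Big\|b+\frac{1-\pi}{\pi}(I-H)h\Big\|\le C\{\kappa+(\kappa^3p)^{1/2}\}(1+\|b\|)+C(p/n)^{1/2}.
\end{equation}
\end{lemma}

\section{Proofs of the Main Results}\label{app:main}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
By \eqref{eq:error},
\[
n(\hat\tau_\omega-\tau-\hat\tau_e)=\|e(1)\|F_1-\|e(0)\|F_0,
\]
where $F_t$ is the variable $F$ for arm $t$ and $e=e(t)/\|e(t)\|$. Lemmas~\ref{lem:rigid} and~\ref{lem:rem} give the upper bound on $\mathcal R_\omega$, and hence the sufficiency of $B_\omega\to0$.

For the lower bounds, give one arm the outcome vector $e$ and the other arm zero. If $b\ne0$, take $e=b/\|b\|$. Then $\E_\G F=\|b\|+O(n^{-16})$, so $\mathcal R_\omega\ge\|b\|^2/2-O(n^{-32})$. Suppose that $\|b\|\ge\epsilon>0$ along a subsequence. Lemma~\ref{lem:rem} gives $\E_\G F^2\le C\|b\|^2$ eventually, and the Paley--Zygmund inequality gives $\P(|F|\ge\epsilon/4)\ge c$. Thus $B_\omega\to0$ is necessary.

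Next choose $k$ with $H_{kk}=\kappa$, and let $e$ be the $k$th column of $I-H$ divided by $(1-\kappa)^{1/2}$. If $k\notin S$, then $w_k=0$ and $\xi_k=-1$. Since $Hw=\one$, we get $F=(H\xi)_k/(1-\kappa)^{1/2}$. The numbers $(H_{kj})_{j\ne k}$ have centered sum of squares
\[
(1-\kappa)(n\kappa-1)/(n-1)\ge(1-\kappa)\kappa/2,
\]
because $n\kappa\ge2$. Given $k\notin S$, this linear statistic therefore has variance at least $c\kappa$. Hence $\mathcal R_\omega\ge c\kappa$.

This formula for $F$ holds whenever the fit is unique, without Assumption~\ref{A2}. Linear statistics have bounded kurtosis by Lemma~\ref{lem:basic}(b). The Paley--Zygmund inequality then proves the claim made after Theorem~\ref{thm:random}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wald}]
Write $n\sigma_n^2=(n_0/n_1)\|e(1)\|^2+(n_1/n_0)\|e(0)\|^2+2e(1)\tran e(0)$. By Assumptions~\ref{A1} and~\ref{A3}, $\sigma_n^2/\cE_2$ is bounded away from zero. Since $\hat\tau_e=\sum_{i\in\T_1}\{e_i(1)/n_1+e_i(0)/n_0\}$, Assumption~\ref{A4} and the central limit theorem of \citet{hajek} give $n^{1/2}\hat\tau_e/\sigma_n\rightsquigarrow N(0,1)$. This proves the first claim.

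By \eqref{eq:res}, $\sum_{i\in\T_t}\{\hat e_i-e_i(t)\}^2=O_\P(\kappa n\cE_2)$. The average $n_t^{-1}\sum_{i\in\T_t}e_i(t)^2$ has mean $\|e(t)\|^2/n$ and variance at most $C\|e(t)\|_\infty^2\cE_2/n=o(\cE_2^2)$. Hence $\hat\sigma^2=\sigma_n^2+\|e(1)-e(0)\|^2/n+o_\P(\cE_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lev}]
By Lemma~\ref{lem:rigid}, both \eqref{eq:D} and \eqref{eq:first} hold. In case (i), \eqref{eq:D} gives $\|b\|\to0$. In case (ii), the right side of \eqref{eq:first} is $o(1+\|b\|)$, so $\|b\|\to0$ if and only if $\|(I-H)h\|\to0$. Now apply Theorem~\ref{thm:iff}.
\end{proof}

\subsection{Random covariates}

We use three known results. The first two concern independent copies of a centered isotropic vector $z\in\R^{p-1}$ with $\sup_{\|u\|=1}\E(u\tran z)^4=O(1)$, where $x=(1,z\tran)\tran$ and $p=o(n)$.
\begin{enumerate}
\item[(R1)] If $\max_i\|z_i\|^2=o_\P(n)$, then $\|n^{-1}\sum_iz_iz_i\tran-I\|=o_\P(1)$ \citep[Theorem 1]{tikhomirov}.
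\item[(R2)] For $N\asymp n$, we have $\sum_{i\le N}x_ix_i\tran\succeq0.9NI$ with probability at least $1-2e^{-cn}$ \citep[Theorem 1.1]{oliveira}.
\item[(R3)] A convex $L$-Lipschitz function of independent variables in $[-a,a]$ exceeds its median by $u$ with probability at most $4\exp\{-u^2/(16a^2L^2)\}$ \citep{talagrand}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Here constants may depend on $q$ and $K$. We take $\Theta=I$ and do not normalize $X$; the matrices $H$ and $G$ are unaffected.

\emph{Truncation and stability.} Fix $a\in(2/q,1/4)$. With probability at least $1-Kn^{2-aq}\to1$, all $|z_{ij}|\le n^a$. Condition on this event and standardize the columns again. The entries remain independent, have bounded fourth moments and satisfy $|z_{ij}|\le2n^a$. For symmetric $Q$,
\begin{equation}\label{eq:quad}
\E(x_i\tran Qx_i-\tr Q)^2\le C\|Q\|_F^2 .
\end{equation}
In particular, $\max_i\|x_i\|^2\le p+O_\P\{(np)^{1/2}\}$. The sample mean of the $z_i$'s has squared norm $O_\P(p/n)$. By (R1), for some $\epsilon_n\to0$ the event
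\[
\mathcal X=\big\{\|X\tran X/n-I\|\le0.1,\ \max_i\|x_i\|^2\le\epsilon_nn\big\}
\]
has probability tending to one. On $\mathcal X$ we have $\kappa\le2\epsilon_n$. By (R2), the joint probability over $(X,S)$ that $\mathcal X$ holds and $\G^+$ fails is $O(e^{-cn})$.

\emph{Off-diagonal entries of $G$.} Fix $S$ and $k$, and put $\Sigma_k=\sum_{i\in S\setminus k}x_ix_i\tran$. The Sherman--Morrison formula gives $|G_{kj}|\le|x_j\tran\Sigma_k^{-1}x_k|$. Condition on the rows other than $k$, and suppose that
\[
\Sigma_k\succeq mI/2,\qquad\sum_{j\ne k}x_jx_j\tran\preceq2nI,\qquad\max_{j\ne k}\|x_j\|^2\le\epsilon_nn .
\]
The first condition fails with probability $O(e^{-cn})$, and $\mathcal X$ implies the other two. The function $f(x_k)=\{\sum_{j\ne k}(x_j\tran\Sigma_k^{-1}x_k)^4\}^{1/4}$ is convex and $Cn^{-1/2}$-Lipschitz. Moreover,
\[
\E f^4\le C\sum_{j\ne k}\|\Sigma_k^{-1}x_j\|^4\le C\epsilon_n^2/n .
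\]
By (R3) with $u=n^{a-1/2}\log n$, outside probability $4\exp(-c\log^2n)$,
\[
f^4\le C(\epsilon_n^2+n^{4a-1}\log^4n)/n=o(1/n).
\]
Take a union bound over $k$ and apply Markov's inequality to the conditional probabilities given $X$. With probability tending to one, $X$ satisfies \eqref{eq:stable} and the hypothesis of Lemma~\ref{lem:four} in both arms, for a deterministic $\delta\to0$.

\emph{Leverage scores.} Let $\Sigma=\sum_{i\in S}x_ix_i\tran$ and $\psi(u)=u/(1+u)$. Suppose that $\Sigma_i\succeq mI/2$ for all $i\in S$, which fails with probability $O(ne^{-cn})$. The within-arm leverages are $\psi(x_i\tran\Sigma_i^{-1}x_i)$, and their average is $p/m$. Also $0\le\tr\Sigma_i^{-1}-\tr\Sigma^{-1}\le2/m$, since the difference of the inverses has rank one. Therefore
\begin{align*}
\sum_{i\in S}(H_{t,ii}-p/m)^2&\le\sum_{i\in S}\{H_{t,ii}-\psi(\tr\Sigma^{-1})\}^2\\
&\le2\sum_{i\in S}(x_i\tran\Sigma_i^{-1}x_i-\tr\Sigma_i^{-1})^2+8/m .
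\end{align*}
Apply \eqref{eq:quad} given $\Sigma_i$, with $\|\Sigma_i^{-1}\|_F^2\le4p/m^2$. This yields $\mathcal D_t=O_\P(p/n)$ over $X$.

Lemmas~\ref{lem:four} and~\ref{lem:bias} now give $\|b_t\|^2=O_\P(p/n)$. Lemma~\ref{lem:rem} gives $\mathcal R_{\rm adj}=O_\P(\delta+p/n)=o_\P(1)$.
\end{proof}

\subsection{Arbitrary limits}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
\emph{Step 1: circuits approximate every law.} Let $T_1,\ldots,T_k$ be independent Bernoulli$(\pi)$ variables, and put $J=\{j:T_j=1\}$. For $u,v\in\R^k$ and a strictly upper triangular matrix $U$, define
\begin{equation}\label{eq:circuit}
g_l=T_l\Big(u_l+\sum_{j<l}U_{jl}g_j\Big),\qquad f=\sum_lv_lg_l=u_J\tran(I-U_{JJ})^{-1}v_J .
\end{equation}
Split the indices into $k_1$ consecutive blocks of length $k_2$. Let $f_a$ be the sum of the last $g$'s of the first $a$ blocks, with $f_0=0$, and take $f=f_{k_1}$. Given constants $\theta_a$, set $g_l=T_l(\theta_a-f_{a-1})$ at the first index of block $a$, and $g_l=T_lg_{l-1}$ at its other indices.

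Then $f_a=\theta_a$ if block $a$ is entirely treated, and $f_a=f_{a-1}$ otherwise. So $f$ takes the value $\theta_a$ of the last fully treated block. Each block plays this role with probability at most $\pi^{k_2}$, and none does with probability $(1-\pi^{k_2})^{k_1}$. Choose the $\theta_a$'s as successive quantiles of $\mu$, spaced by these probabilities. The law of $f$ tends to $\mu$ as $k_2\to\infty$ and $k_1\pi^{k_2}\to\infty$.

By a diagonal argument, it suffices to realize \eqref{eq:circuit} for fixed $(k,U,u,v)$. Constants below may depend on these.

\emph{Step 2: the population.} Let $p\to\infty$ through multiples of $2^{k+1}$, and put $L=2\lceil\log^2p\rceil$. Choose $a_0,\ldots,a_k\in\{\pm p^{-1/2}\}^p$ so that all $2^{k+1}$ sign patterns occur equally often among the coordinates. Form $p$ strata. Stratum $s$ has $L_s=L$ ordinary units if $a_{0s}>0$, and $L_s=2L$ otherwise. The covariate vector of an ordinary unit is its stratum indicator. Within each stratum, $Y_i(1)=1/L$ for half of the units and $-1/L$ for the rest.

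Add $k$ special units, so that $n=3Lp/2+k$. Take $n_1=\lfloor\pi n\rfloor$ and $Y(0)=0$. Let $N_s$ count the treated ordinary units in stratum $s$, and put $N=\diag\{\max(N_s,1)\}$. All $N_s$ are positive with probability tending to one. Let $\nu_1$ and $\nu_2$ be the means of $N_{ss}^{-1}$ for the two stratum sizes. A second-order expansion about the hypergeometric mean gives
\[
L_s\,\E N_{ss}^{-1}=\pi_1^{-1}+(1-\pi)/(\pi^2L_s)+o(1/L).
\]
Consequently
\[
\nu=(\nu_1+\nu_2)/2\asymp1/L,\qquad\Lambda=p^{1/2}(L\nu_1-2L\nu_2)/2\asymp p^{1/2}/L .
\]

Put $D=\diag(L^{-2},L^{-4},\ldots,L^{-2k})$, $V=D^{-1}UD$ and $\alpha=Du$. Since $V$ and $\alpha$ are $O(L^{-2})$, the symmetric square root
\[
Q=\{I-\nu^{-1}(V+V\tran)-\alpha\alpha\tran\}^{1/2}
\]
exists for large $p$. Give the special units the covariates and treated outcomes
\[
x_j=p^{-1}\one+\alpha_ja_0+\sum_{l=1}^kQ_{jl}a_l,\qquad(y_1,\ldots,y_k)\tran=n^{1/2}\Lambda^{-1}D^{-1}v .
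\]
Every row of $X$ sums to one, so its column space contains the intercept. We have $X\tran X\succeq LI$ and $\|x_j\|^2=1+1/p$. Hence $\kappa\le2/L\le4p/n$, and Assumption~\ref{A2} holds. The vector of ordinary outcomes is orthogonal to $X$ and has norm of order $n^{1/2}/L$, while $\|y\|=L^{O(1)}$. This gives Assumption~\ref{A4}. Assumptions~\ref{A1} and~\ref{A3} are immediate.

\emph{Step 3: the limit.} Let $J$ be the set of treated special units, and let $\hat\beta^0$ be the vector of stratum means among the treated ordinary units. Define
\[
K_{jl}=x_j\tran N^{-1}x_l,\qquad W_j=x_j\tran N^{-1}X\tran\one,\qquad\tilde y_j=y_j-x_j\tran\hat\beta^0 .
\]
When all $N_s>0$, the Woodbury identity gives
\begin{equation}\label{eq:wood}
n(\htau-\tau)=\one\tran X\hat\beta^0-\sum_jy_j+W_J\tran(I+K_{JJ})^{-1}\tilde y_J .
\end{equation}
Given the counts, the entries of $\hat\beta^0$ are independent, centered and bounded by $1/L$. So the first two terms are $O_\P(p^{1/2})=o_\P(n^{1/2})$, and $\tilde y=y+O_\P(1)$.

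By the choice of signs, $a_j\tran(\E N^{-1})a_l=\nu\,1(j=l)$ for $0\le j,l\le k$. Likewise, $\sum_sa_{js}L_s\E N_{ss}^{-1}=\Lambda\,1(j=0)$. By \eqref{eq:lsi}, any sum $\sum_s\zeta_sN_{ss}^{-1}$ has variance at most $Cn\|\zeta\|_\infty^2$. Hence
\[
K=\nu I-V-V\tran+O_\P\{(L/p)^{1/2}\},\qquad W=\Lambda\alpha+O_\P(L^{3/2}).
\]
Every fixed power of $L$ is $o(p^{1/2})$, and $DV\tran D^{-1}\to0$. Therefore, in probability,
\[
D(I+K)D^{-1}\to I-U,\qquad\Lambda^{-1}D^{-1}W\to u,\qquad n^{-1/2}\Lambda D\tilde y\to v .
\]
As $D$ is diagonal, the last term of \eqref{eq:wood} equals $n^{1/2}\{u_J\tran(I-U_{JJ})^{-1}v_J+o_\P(1)\}$. The indicators of the special units converge in law to independent Bernoulli$(\pi)$ variables, which completes the proof.
\end{proof}

\subsection{Construction of the weights}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
We treat each arm separately, and write $\gamma(\omega,s)$ for the vector $\gamma$ of Section~\ref{app:setup}. Call $\omega\in[1/2,2]^n$ a \emph{solution at $s$} if
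\[
\omega\circ\{\one+\gamma(\omega,s)\}=\one .
\]

\emph{Every solution is unbiased and close to $\one$.} For a solution, \eqref{eq:b} becomes $b=\omega\circ(\bar\phi-\one)$. We know that $X\tran b=0$, and that $\bar\phi-\one=Xa$ for some $a$. So $X\tran\diag(\omega)Xa=0$, which gives $\bar\phi=\one$ and $b=0$. Then $\bar M=2$, and Lemma~\ref{lem:rigid} yields
\begin{equation}\label{eq:apriori}
\|\omega-\one\|_\infty\le C\kappa,\qquad\E_\G M^2\le C .
\end{equation}
The constants do not depend on $s$ or on how the solution was found.

\emph{Continuation.} The vector $\one$ is a solution at $s=0$. Let $\omega^0$ be a solution at $s_0$. Take $s\le1$ with $0\le s-s_0\le c_1n^{-1/2}$, and let $\mathcal B\subset[1/2,2]^n$ be the closed Euclidean ball of radius $1/4$ about $\omega^0$.

For $\omega\in\mathcal B$ we have $\|d(\omega,s)-d(\omega^0,s_0)\|\le C$. By \eqref{eq:G}, \eqref{eq:resolvent} and the Cauchy--Schwarz inequality, on $\G$,
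\[
M(\omega,s)\le(1+C\kappa^{1/2})M(\omega^0,s_0).
\]
Thus $\E_\G M^2\le C$ throughout $\mathcal B$. By Lemma~\ref{lem:rigid}, also $\|\gamma\|_\infty\le C\kappa$ there. For $\omega,\omega'\in\mathcal B$ and a unit vector $a$, \eqref{eq:resolvent} and \eqref{eq:vec} give
\begin{align*}
|a\tran\{\gamma(\omega',s)-\gamma(\omega,s)\}|
&\le\E_\G|(a\circ\xi)\tran G'\diag(d'-d)\phi|\\
&\le C\|\omega'-\omega\|\,\E_\G\{\|X\tran(a\circ\xi)\|M\}\le C\kappa^{1/2}\|\omega'-\omega\| .
\end{align*}
So the entrywise map $\Psi(\omega)=1/\{\one+\gamma(\omega,s)\}$ has Lipschitz constant at most $1/2$ on $\mathcal B$.

By \eqref{eq:G} and \eqref{eq:resolvent}, $\|\gamma(\omega^0,s)-\gamma(\omega^0,s_0)\|\le Cn^{1/2}(s-s_0)$. For small $c_1$ this gives $\|\Psi(\omega^0)-\omega^0\|\le1/16$. Hence $\Psi$ is a contraction of $\mathcal B$ into itself, and its fixed point is a solution at $s$. After $O(n^{1/2})$ steps we obtain a solution $\omega^*$ at $s=1$. The statistical claims follow from $b=0$, \eqref{eq:apriori}, Theorem~\ref{thm:iff} and Proposition~\ref{prop:wald}.

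\emph{Computation.} At each step, start from the current approximation and apply $\Psi$ a total of $O(\log n)$ times. Each time, replace $\gamma$ by an average over $n^5$ fresh assignments drawn given $\G$. Since $\|\xi\circ\phi\|\le Cn^{1/2}$, Chebyshev's inequality shows that all these averages are within $1/(20n)$ of their means with probability tending to one. The iterates then stay in the successive balls, and each step ends within $1/n$ of its fixed point.

For the final output, \eqref{eq:resolvent} gives $\|w(\omega)-w(\omega^*)\|\le CM(\omega^*,1)/n$. Hence $\|b\|\le C/n$, and Theorem~\ref{thm:iff} applies again.
\end{proof}

\section{Proofs of the Lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Insert $g(S\setminus i)$ in each difference $f(S)-f(S^{ij})$. Then use \eqref{eq:lsi} and the symmetry between $(S,i,j)$ and $(S^{ij},j,i)$.

(b) Let $u=(f-\E f)_+$. Then $\Gamma_+(u^2)\le4u^2\Gamma(f)$, so \eqref{eq:lsi} gives
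\[
\E u^4=\Var(u^2)+(\E u^2)^2\le C(\E u^4)^{1/2}[\E\{\Gamma(f)^2\}]^{1/2}+C\,\E\{\Gamma(f)^2\}.
\]
Solve for $\E u^4$, and repeat with $-f$.

(c) We have $\E(\xi_kf)=(1-\pi)\{\E(f\mid k\in S)-\E(f\mid k\notin S)\}$. Swapping $k$ with a uniform element outside $S$ couples the two conditional laws.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Let $a_1$ be the median, and suppose that $\P(f>a_j)\le2^{-j}$. For $u>0$, put $g=\min\{(f-a_j)_+,u\}$. By Jensen's inequality,
\[
\E\{g^2\log(g^2/\E g^2)\}\ge\E g^2\,\log\frac1{\P(g>0)}\ge j(\log2)\,u^2\,\P(f>a_j+u).
\]
Now $\Gamma_+(g)$ vanishes when $f\le a_j$, and is at most $\min\{\Gamma_+(f),nu^2\}$. So \eqref{eq:lsi} gives
\[
\P(f>a_j+u)\le C_12^{-j}L^2/(ju^2)+C_1n\epsilon .
\]
Take $a_{j+1}=a_j+2L(C_1/j)^{1/2}$, so that $\P(f>a_{j+1})\le2^{-j-2}+C_1n\epsilon$. If $C_1n\epsilon\le2^{-j-2}$, the induction continues. Otherwise this probability is at most $2C_1n\epsilon$ and we stop. Since $a_k\le a_1+CLk^{1/2}$, the claim follows in either case.
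\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
On $\G^+$, by \eqref{eq:swap}, a swap changes each $\phi_k$ by at most $C\kappa M$, and $\Gamma(\phi_k)\le C\kappa M^2$. A decrease in $M$ is at most the change in a coordinate that attains $\|\phi\|_\infty$. Hence $\Gamma_+(\log M)\le C\kappa$ on $\G^+$.

Let $M_0\ge1$ be a median of $M$. Apply Lemma~\ref{lem:conc} to $\log M$, with $k=\lceil25\log_2n\rceil$. Since $\kappa\log n\to0$, we get $\P(M>2M_0)=O(n^{-25})$. Outside probability $O(n^{-25})$, therefore, $\Gamma(\phi_k)\le C\kappa M_0^2$ for every coordinate.

Apply Lemma~\ref{lem:conc} to each $\pm\phi_k$ and take a union bound. Outside probability $O(n^{-23})$, every $\phi_k$ is within $M_0/10$ of its median. The same then holds for $\bar\phi_k$ up to a negligible error, so $\|\phi-\bar\phi\|_\infty\le M_0/4$ outside that probability. As $\P(M\ge M_0)\ge1/2$, we conclude that $\bar M\ge3M_0/4$. This proves $\P(M>3\bar M)\le n^{-20}$.

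The bound on $\gamma$ now follows from Lemma~\ref{lem:basic}(c) and the bound $C\kappa M$ on a swap. The first part of \eqref{eq:key} follows from \eqref{eq:lsi}, and the second from \eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Write $|Z|_q=(\E|Z|^q)^{1/q}$ and $N=\max_k|\phi_k|_4$. By \eqref{eq:swap} and the Cauchy--Schwarz inequality, outside a negligible event,
\[
\Gamma(\phi_k)\le C\kappa^2\phi_k^2+C\delta\Big(n^{-1}\sum_i\phi_i^4\Big)^{1/2}.
\]
Lemma~\ref{lem:basic}(b) gives $|\phi_k-\bar\phi_k|_4^2\le C\delta(1+N)^2$. For small $\delta$ this forces $N\le2\bar M$, and the first part of \eqref{eq:key} follows.

Next put $Z_k=\sum_{i\ne k}G_{ki}^2r_i^2$. Then $\Gamma(r_k)\le C(\kappa^2r_k^2+Z_k+\kappa/n)$. The triangle inequality in $\R^n$ gives
\[
\Big(\sum_kZ_k^2\Big)^{1/2}\le\sum_ir_i^2\Big(\sum_{k\ne i}G_{ki}^4\Big)^{1/2}\le C\delta n^{-1/2}.
\]
Hence $\sum_k|Z_k|_2\le(n\,\E\sum_kZ_k^2)^{1/2}\le C\delta$. Let $\Phi=\sum_k|r_k-e_k|_4^2$. By Lemma~\ref{lem:basic}(b) and \eqref{eq:res},
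\[
\Phi\le2\,\E\|r-e\|^2+C\sum_k|\Gamma(r_k)|_2\le C\delta+C\kappa^2(1+\Phi).
\]
So $\Phi\le C\delta$, and $\E\sum_k\phi_k^2(r_k-e_k)^2\le N^2\Phi\le C\delta\bar M^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rem}]
Since $\E\xi_k=0$, \eqref{eq:key} gives $|\gamma_k|\le C\delta^{1/2}\bar M$. By \eqref{eq:b}, it follows that $\bar M\le C(1+\|b\|_\infty)$ and
\[
\E(\omega_k\phi_k-1)^2\le C(\|b\|_\infty^2+\delta\bar M^2).
\]
Define $F$ on sets of size $m-1$ by the same formula, with the same $\pi$, when $A\succeq I/4$, and as zero otherwise. On sets of size $m$, put $F=0$ off $\G$. Let $\lambda_i=d_iG_{ii}\le C\kappa$. On $\G^+$, the deletion formula for least squares gives, for $i\in S$,
\[
\pi\{F(S)-F(S\setminus i)\}=\frac{\omega_i\phi_ir_i}{1-\lambda_i}-e_i
=e_i(\omega_i\phi_i-1)+O\{|\phi_i|(|r_i-e_i|+\kappa|e_i|)\}.
\]
Lemma~\ref{lem:basic}(a) and \eqref{eq:key} give $\Var(F)\le C(\|b\|_\infty^2+\delta\bar M^2)\le C(\|b\|_\infty^2+\delta)$. Finally, $\E_\G F=b\tran e$ up to a negligible error.
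\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
By \eqref{eq:b}, $b=(\bar\phi-\one)+\gamma$. The first term lies in the column space of $X$, and $b$ is orthogonal to that space. So $b=(I-H)\gamma$.

For $k\in S$, let $\lambda_k=G_{kk}/\pi$, which is the within-arm leverage, and put $\ell_k=\lambda_k/(1-\lambda_k)$. On $\G^+$, the Sherman--Morrison formula gives
\[
\phi_k(S)-\phi_k(S\setminus k)=-\ell_k\phi_k(S),\qquad
|\phi_k(S\setminus k)-\phi_k(S^{kj})|\le C|G_{kj}(S\setminus k)\,\phi_j(S\setminus k)| .
\]
The bounds \eqref{eq:G} also hold for $S\setminus k$. So the second quantity, summed over $j$, is at most $C(nH_{kk})^{1/2}$. Lemma~\ref{lem:basic}(c) then gives $\gamma_k=-(1-\pi)\E_\G(\ell_kw_k)+O\{(H_{kk}/n)^{1/2}\}$. Therefore
\begin{equation}\label{eq:identity}
\|b+(1-\pi)(I-H)\E_\G(\ell\circ w)\|\le C(p/n)^{1/2}.
\end{equation}

For \eqref{eq:D}, put $\bar\ell=p/(m-p)$ and write $\E_\G(\ell\circ w)=\bar\ell(\one+b)+\rho$. We have $|\ell_k-\bar\ell|\le C|\lambda_k-p/m|$ and $\E_\G w_k^2\le C\bar M^2$. The Cauchy--Schwarz inequality gives $\|\rho\|\le C\mathcal D^{1/2}\bar M$. Since $(I-H)(\one+b)=b$ and $\bar\ell\ge0$, the claim follows from \eqref{eq:identity} and Lemma~\ref{lem:rem}.

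For \eqref{eq:first}, write $\ell_k=H_{kk}/\pi+\varepsilon_k$, and let $\E_k$ denote expectation given $k\in S$. Put $Z=A-I=X\tran\diag(\xi)X$. Applying \eqref{eq:vec} to the $k$th column of $H$ gives $\E_k\|Zx_k\|^2\le C\kappa H_{kk}$. Since $\E_k\xi_j=O(1/n)$ for $j\ne k$, we also have
\[
|\E_kx_k\tran Zx_k|=\Big|\sum_jH_{kj}^2\E_k\xi_j\Big|\le C\kappa H_{kk}.
\]
Use $A^{-1}=I-A^{-1}Z=I-Z+ZA^{-1}Z$ and $|\ell_k-\lambda_k|\le C\kappa H_{kk}$ to obtain
\[
\E_k\varepsilon_k^2\le C\kappa H_{kk}^2,\qquad|\E_k\varepsilon_k|\le C\kappa H_{kk}.
\]
By \eqref{eq:key} with $\delta=\kappa$,
\[
\E(\varepsilon_kw_k)=\bar\phi_k\E_k\varepsilon_k+\E_k\{\varepsilon_k(\phi_k-\bar\phi_k)\}=O(\kappa H_{kk}\bar M).
\]
Thus $\E_\G(\ell_kw_k)=H_{kk}(1+b_k)/\pi+O(\kappa H_{kk}\bar M)$. Substitute this into \eqref{eq:identity}, and use $\|h\|^2\le\kappa p$, $\|h\circ b\|\le\kappa\|b\|$ and Lemma~\ref{lem:rem}.
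\end{proof}

\end{document}
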